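\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\lSet}{\mathbf{sSet}^{\triangleright}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Rel}{\mathbb{R}\mathrm{el}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\then}{\mathbin{;}}
\DeclareMathOperator{\colim}{colim}

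\title{A simplicial embedding theorem for double categories of relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Barr's embedding theorem for relations relative to an arbitrary stable orthogonal factorisation system. The part of the category of sets is played by simplicial sets, with the factorisation system whose right class consists of the maps preserving non-degenerate simplices. Every small unit-pure Cauchy double category of relations embeds fully faithfully into the relations between simplicial diagrams. Every small double category of relations does so once vertices may carry labels. We deduce a completeness theorem, with a single model, for each class in the hierarchy of Hoshino and Nasu, and we construct Cauchisations without assuming unit-pureness. The dimension of the simplices cannot be bounded. The completeness theorem extends to modalities on $\infty$-categories.
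\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Relations in a regular category obey the same laws as relations between sets. The reason is Barr's embedding theorem \cite{Bar71,Bar86}: a small regular category is equivalent to a full subcategory of a category of set-valued diagrams, closed under finite limits and images. This justifies reasoning with elements, and it underlies the representation theory of allegories \cite{FS90}. For spans in a finitely complete category, the Yoneda lemma provides the same service.

Ordinary relations and spans are instances of one notion. Klein \cite{Kle70} and Kelly \cite{Kel91} studied relations relative to a proper stable factorisation system $(\E,\M)$, and Pavlovi\'c \cite{Pav95} removed properness. Hoshino and Nasu \cite{HN25} assembled these $\M$-relations into double categories. Extending work of Aleiferi \cite{Ale18} and Lambert \cite{Lam22}, they characterised the double categories so obtained and arranged them in a hierarchy. They propose the unit-pure Cauchy ones as a generalisation of regular categories, and they name the semantics of logic as a motivation; this line is continued in \cite{Nas25}. Stable factorisation systems are also the modalities of type theory and of higher topos theory \cite{RSS20,ABFJ20}.

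What this theory lacks is a counterpart of the category of sets: one concrete model in which its laws can be tested. Sets themselves cannot serve. Consider the following law: if $X\to1$ lies in $\E$, and $A$ is a subobject of $X$ with a global element, then $A\to 1$ lies in $\E$. It holds for spans of sets and for relations between sets. It fails for the monotone--light factorisation of compact Hausdorff spaces \cite{CJKP97}, where it would make every non-empty closed subset of an interval connected.

We show that simplicial sets are the missing model. Call a simplicial map \emph{light} if it preserves non-degenerate simplices, and \emph{monotone} if it is left orthogonal to all light maps. These classes form a stable factorisation system, which factors $X\to 1$ through $\pi_0X$. The system extends to the category $\lSet$ of \emph{labelled} simplicial sets, that is, simplicial sets $X$ equipped with a set of labels and a function from it to $X_0$.

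\begin{theorem*}[Theorem~\ref{thm:main}]
For a small double category $\mathbb{D}$, the following conditions are equivalent.
\begin{enumerate}
\item $\mathbb{D}$ is a double category of relations.
\item There are a small $\lSet$-enriched category $\bK$ and a full subcategory $\bC'$ of $[\bK,\lSet]$, closed under finite limits and pointwise monotone--light factorisations, such that $\mathbb{D}\simeq\Rel(\bC')$.
\end{enumerate}
Moreover, $\mathbb{D}$ is a unit-pure Cauchy double category of relations if and only if the second condition holds with $\sSet$ in place of $\lSet$.
\end{theorem*}

No relation between the given factorisation system and topology is assumed. Nevertheless, the embedding turns the arrows of $\E$ into pointwise trivial Kan fibrations and the arrows of $\M$ into pointwise light maps. In this sense every stable factorisation system is a monotone--light factorisation.

The idea of the proof is as follows. By attaching cells, a left exact functor $\bC\to\Set$ can be enlarged to one that sends $\E$ to surjections, but such a functor says little about $\M$. We attach cells in every simplicial dimension. The class $\M$ is then recorded by the degeneracy operators, and the stability of $\E$ ensures that attaching cells never destroys this record.

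Our second result gives a standard model for every class in the hierarchy of \cite{HN25}. A Horn law holds throughout a class in Table~\ref{tab:models} if and only if it holds in the model in the last column (Theorem~\ref{thm:horn}). The last two rows are the theorems of Barr and Yoneda.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Factorisation systems & Double categories & Standard model\\
\hline\hline
all & all & labelled simplicial sets\\
left-proper & unit-pure & the same, with injective labelling\\
anti-right-proper & unit-pure Cauchy & simplicial sets\\
right-proper & locally preordered & labelled sets\\
proper & locally posetal & sets with a subset\\
regular & ordinary relations & sets\\
$(\mathrm{Iso},\mathrm{Mor})$ & spans & sets\\
\hline
\end{tabular}
\medskip
\caption{Standard models for stable factorisation systems}
\label{tab:models}
\end{table}

As an application we construct the Cauchisation of an arbitrary small double category of relations (Theorem~\ref{thm:cauchy}). This was done in \cite{Kel91} for proper systems and in \cite{HN25} for left-proper ones. We also show that simplicial sets cannot be replaced by their truncation to any finite dimension, and we prove the completeness theorem for modalities on $\infty$-categories.

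Several ingredients come from earlier work. The argument for fullness, by injective objects among left exact functors, is Barr's \cite{Bar86}; see also \cite{Mak90}. Our cell attachments are a form of the cosimplicial resolutions of Dwyer and Kan \cite{DK80}, carried out in pro-objects. Treating a pullback-stable class as the trivial fibrations of a pro-category is familiar from Barnea and Schlank \cite{BS16}. Light maps are the \emph{conservative} maps of \cite{GKT18}, and our factorisation system is a nullification in the sense of \cite{RSS20}. The enriched Barr theorems of \cite{Chi11,LT20} start from a category that is already enriched and concern its regular epimorphisms. Here the category is an ordinary one, and the enrichment arises from its factorisation system. We know of no earlier representation theorem for general stable factorisation systems with a fixed target system.

\subsection*{The outline of the paper}
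Section~\ref{sec:background} collects the facts we quote. Section~\ref{sec:embedding} introduces the standard factorisation system, constructs models in it, and proves the embedding theorem. Section~\ref{sec:standard} treats completeness, Cauchisation, sharpness and $\infty$-categories. Section~\ref{sec:future} lists some questions.

\subsection*{Notation}
Categories are set in bold and classes of arrows in roman type. The composite of $f\colon A\to B$ and $g\colon B\to C$ is written $f\then g$. All categories are locally small, and we use the axiom of choice.

\section{Background}\label{sec:background}

\subsection{Double categories of relations}
By a \emph{system} we mean a finitely complete category $\bC$ with an orthogonal factorisation system $(\E,\M)$ in which $\E$ is stable under pullback. A system is \emph{left-proper} if $\E$ consists of epimorphisms, \emph{right-proper} if $\M$ consists of monomorphisms, \emph{proper} if both hold, and \emph{anti-right-proper} if $\M$ contains every monomorphism.

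We use the standard closure properties of orthogonality classes freely. In particular, left classes are closed under colimits and retracts in the arrow category. If $f$ and $f\then g$ lie in $\E$, so does $g$. If $g$ and $f\then g$ lie in $\M$, so does $f$.

The double category $\Rel(\bC)$ of a system has vertical category $\bC$. A horizontal arrow from $A$ to $B$ is an arrow $P\to A\times B$ in $\M$, and a cell is a commutative square between two such arrows whose lower side is a product of two vertical arrows. To compose horizontal arrows, one composes them as spans and takes the $\M$-part of the result. A \emph{double category of relations} is one equivalent to some $\Rel(\bC)$. By \cite[\S3.3]{HN25}, these are the cartesian equipments with Beck--Chevalley pullbacks and strong tabulators whose fibrations are closed under composition.

A double category is \emph{unit-pure} if its horizontal identity functor is fully faithful. It is \emph{Cauchy} if every left adjoint in its horizontal bicategory is the companion of a vertical arrow.

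\begin{fact}[{\cite[\S\S4.1--4.2]{HN25}; see also \cite{Pav95,Mil00}}]\label{fact:HN}
Let $(\bC,\E,\M)$ be a system.
\begin{enumerate}
\item The system has a property in the first column of Table~\ref{tab:models} if and only if $\Rel(\bC)$ has the corresponding property in the second.
\item It is left-proper if and only if $\M$ contains all diagonals $A\to A\times A$.
\item If it is anti-right-proper, each arrow of $\E$ is the coequaliser of its kernel pair.
\item If it is anti-right-proper, a horizontal arrow $P\to A\times B$ is a left adjoint if and only if its leg $P\to A$ is invertible.
\end{enumerate}
\end{fact}

A functor between systems is \emph{admissible} if it preserves finite limits and both classes. It then induces a pseudo double functor between the double categories of relations. If the functor is fully faithful, the double functor is fully faithful on vertical arrows and on cells.

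\begin{lemma}\label{lem:reflect}
A jointly conservative family of admissible functors jointly reflects equality of parallel arrows, finite limit cones, membership in $\E$, and membership in $\M$.
\end{lemma}
\begin{proof}
Each condition says that a certain arrow is invertible. The arrows are, respectively, an equaliser, the comparison with a limit, the $\M$-part of a factorisation, and its $\E$-part. Admissible functors preserve these constructions.
\end{proof}

\subsection{Left exact functors}
Let $\bC$ be small and finitely complete, and let $\bL$ be the category of left exact functors $\bC\to\Set$. Write $h_A=\bC(A,-)$, so that $f\colon A\to B$ induces $h_f\colon h_B\to h_A$. We need three standard facts \cite[Chapter~1]{AR94}.
\begin{enumerate}
\item[(L1)] $\bL$ is locally finitely presentable, with the $h_A$ as its finitely presentable objects. Limits and filtered colimits in $\bL$ are pointwise, and $h$ sends finite limits to finite colimits.
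\item[(L2)] Every span in $\bL$ is a filtered colimit of spans of representables.
\item[(L3)] Let $\kappa$ be an infinite cardinal at least as large as the set of arrows of $\bC$. The functors all of whose values have at most $\kappa$ elements are the $\kappa^+$-presentable objects of $\bL$. They are therefore closed under colimits of size at most $\kappa$.
\end{enumerate}

\section{Representing double categories of relations}\label{sec:embedding}

\subsection{Monotone and light maps}
Let $\Delta^{\triangleright}$ be the simplex category $\Delta$ with a new terminal object $\top$ freely adjoined. A presheaf on $\Delta^{\triangleright}$ is a simplicial set $X$ together with a function $X_\top\to X_0$, so these presheaves form $\lSet$. We regard simplicial sets, in particular $\Delta^n$ and $\partial\Delta^n$, as objects of $\lSet$ without labels. Note that $\Delta^0$ is then not terminal, and that $\Delta^0\times X$ is $X$ with its labels discarded. We write $U\colon\lSet\to\sSet$ for the forgetful functor.

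We treat two cases together. The pair $(\bR,\bS)$ denotes either $(\Delta,\sSet)$ or $(\Delta^{\triangleright},\lSet)$, and $t$ denotes the terminal object of $\bR$. Thus $X_t$ is the set of global elements of $X\in\bS$. A \emph{degeneracy} in $\bR$ is a surjection $[m]\to[n]$ or an arrow into $\top$.

\begin{definition}
An arrow of $\bS$ is \emph{light} if it is right orthogonal to the projection $K\times\Delta^1\to K$ for every $K\in\bS$. It is \emph{monotone} if it is left orthogonal to every light arrow. It is a \emph{trivial fibration} if it has the right lifting property against $\partial\Delta^n\to\Delta^n$ for all $n\geq0$.
\end{definition}

\begin{lemma}\label{lem:light}
An arrow $X\to Y$ of $\bS$ is light if and only if, for every degeneracy $\sigma\colon r\to r'$, the map
\[
X_{r'}\longrightarrow X_r\times_{Y_r}Y_{r'}
\]
is bijective.
\end{lemma}
\begin{proof}
The displayed condition is right orthogonality to the map of representables induced by $\sigma$. So we must show that these maps and the projections generate the same left class.

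For $0\le i\le n$, let $\tau_i\colon\Delta^{n+1}\to\Delta^n\times\Delta^1$ be the simplex with vertices
\[
(0,0),\dots,(i,0),(i,1),\dots,(n,1).
\]
It lies over the degeneracy $\sigma^i\colon\Delta^{n+1}\to\Delta^n$. It has a retraction over $\Delta^n$, given by $(j,0)\mapsto\delta^{i+1}(j)$ and $(j,1)\mapsto\delta^i(j)$, where the $\delta$'s are the cofaces. Hence $\sigma^i$ is a retract of a projection. In $\lSet$, the arrow $\Delta^0\to1$ is a retract of the projection $\Delta^1\to 1$. Every degeneracy is a composite of arrows of these two kinds.

Conversely, by taking colimits it suffices to treat projections with $K$ representable. If $K$ is represented by $\top$, the projection is the degeneracy $[1]\to\top$. If $K=\Delta^n$, the prism is obtained by gluing $\tau_0,\dots,\tau_n$ consecutively along $n$-dimensional faces, each of which maps identically to $\Delta^n$. The projection is therefore the colimit, in the arrow category, of a zigzag consisting of $\sigma^0,\dots,\sigma^n$ and identities.
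\end{proof}

By the Eilenberg--Zilber lemma, a map of simplicial sets is therefore light exactly when it preserves non-degenerate simplices. An arrow $f\colon X\to Y$ of $\lSet$ is light exactly when $Uf$ is light and $X_\top\cong X_0\times_{Y_0}Y_\top$.

\begin{proposition}\label{prop:standard}
\leavevmode
\begin{enumerate}
\item The monotone and the light arrows make $\bS$ a system. The system $\sSet$ is anti-right-proper.
\item An arrow $p$ of $\lSet$ is monotone if and only if $Up$ is.
\item Trivial fibrations are monotone.
\item If $f$ is light, or a trivial fibration, then so is $f^K$ for every $K\in\bS$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma~\ref{lem:light}, the light arrows are those right orthogonal to a set of arrows. So the two classes form a factorisation system.

Let $g\colon B'\to B$ be any arrow. The functor $g^*$ sends a projection $K\times\Delta^1\to K$ over $B$ to such a projection over $B'$. Its right adjoint $\Pi_g$ therefore sends light arrows into $B'$ to light arrows into $B$. By adjunction again, the pullback along $g$ of a monotone arrow into $B$ is orthogonal, in $\bS/B'$, to every light arrow into $B'$. Since light arrows are stable under pullback, this says that it is monotone.

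In $\sSet$ the projections are split epimorphisms, so monomorphisms are light.

(2) The arrow $\Delta^0\to 1$ is monotone, hence so is each $\Delta^0\times X\to X$. By stability and cancellation, $p$ is monotone if and only if $\Delta^0\times p$ is. Maps out of an object without labels are just maps of underlying simplicial sets. Moreover, the light maps of $\sSet$ are exactly the underlying maps of the light maps of $\lSet$. Hence $\Delta^0\times p$ is monotone if and only if $Up$ is.

(3) By (2), we may assume that $p\colon X\to Y$ is a trivial Kan fibration of simplicial sets. It has a section $s$, and there is a homotopy $X\times\Delta^1\to X$ over $Y$ between the identity and $p\then s$. Let $N\to Y$ be light. The projection induces a bijection
\[
\mathrm{Hom}_Y(X,N)\cong\mathrm{Hom}_Y(X\times\Delta^1,N),
\]
so the two ends of the homotopy act in the same way on $\mathrm{Hom}_Y(X,N)$. Thus $p$ and $s$ induce mutually inverse maps between $\mathrm{Hom}_Y(Y,N)$ and $\mathrm{Hom}_Y(X,N)$. As in (1), it follows that $p$ is monotone.

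(4) The class of projections is closed under $K\times-$, which gives the claim for light arrows. For trivial fibrations, note that $K\times\partial\Delta^n\to K\times\Delta^n$ is a monomorphism of simplicial sets without labels.
\end{proof}

\begin{example}
The discrete simplicial sets form a subsystem of $\sSet$ in which every arrow is light. Its relations are the spans of sets. The codiscrete simplicial sets form a subsystem in which surjections are trivial fibrations and injections are light. Its relations are the ordinary relations between sets. The inclusion $\partial\Delta^1\subset\Delta^1$ violates the law stated in the introduction.
\end{example}

For a small category $\bK$ enriched in the cartesian closed category $\bS$, let $[\bK,\bS]$ be the category of enriched functors $\bK\to\bS$ and enriched natural transformations.

\begin{lemma}\label{lem:pointwise}
The pointwise monotone and the pointwise light arrows make $[\bK,\bS]$ a system. It is anti-right-proper if $\bS=\sSet$.
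\end{lemma}
\begin{proof}
An object is a family $(P_k)$ with unital and associative actions $\bK(k,k')\times P_k\to P_{k'}$. Finite limits are pointwise. Factor an arrow $P\to Q$ pointwise as $P_k\to N_k\to Q_k$. By stability, the product of $P_k\to N_k$ with any object is monotone. Orthogonality thus gives unique actions on $N$ compatible with both factors. Uniqueness of fillers shows that these actions are unital and associative, and that pointwise diagonal fillers are equivariant. The remaining assertions are pointwise.
\end{proof}

\subsection{\texorpdfstring{$\M$}{M}-cartesian transformations}
From now until Theorem~\ref{thm:embedding}, fix a small system $(\bC,\E,\M)$ and a cardinal $\kappa$ as in (L3).

\begin{definition}
An arrow $G\to G'$ of $\bL$ is \emph{$\M$-cartesian} if
\[
G(X)\longrightarrow G'(X)\times_{G'(Y)}G(Y)
\]
is bijective for every $m\colon X\to Y$ in $\M$. Equivalently, it is right orthogonal to every such $h_m$.
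\end{definition}

\begin{lemma}\label{lem:cartesian}
\leavevmode
\begin{enumerate}
\item The $\M$-cartesian arrows include $h_e$ for $e\in\E$, and are closed under composition and filtered colimits. If $v\then w$ and $w$ are $\M$-cartesian, so is $v$.
\item Every $\M$-cartesian arrow is a filtered colimit of arrows $h_e$ with $e\in\E$.
\item $\M$-cartesian arrows are stable under pushout. Every pushout of a coproduct of arrows $h_e$ with $e\in\E$ is $\M$-cartesian.
\item If the system is anti-right-proper, every $\M$-cartesian arrow is the equaliser of its cokernel pair.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The condition on $h_e$ says that $e$ is left orthogonal to $\M$. The rest follows from the pasting lemma for pullbacks and the commutation of filtered colimits with pullbacks.

(2), (3) Let $u\colon G\to G'$ be $\M$-cartesian, and let $G\to G''$ be arbitrary. By (L2), this span is a filtered colimit of spans induced by cospans $A_i\to B_i\leftarrow D_i$ in $\bC$. Factor $A_i\to B_i$, functorially in $i$, as
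\[
A_i\xrightarrow{\ e_i\ }N_i\xrightarrow{\ m_i\ }B_i,\qquad e_i\in\E,\quad m_i\in\M.
\]
Then $u=v\then w$, where $v=\colim h_{m_i}$ and $w=\colim h_{e_i}$. By (1), $w$ is $\M$-cartesian, and hence so is $v$. Being a colimit of the $h_{m_i}$, the arrow $v$ is also left orthogonal to every $\M$-cartesian arrow. It is therefore orthogonal to itself, and so invertible. This proves (2).

By (L1), the pushout of $u$ along $G\to G''$ is the composite
\[
\colim h_{D_i}\longrightarrow\colim h_{N_i\times_{B_i}D_i}\longrightarrow\colim h_{A_i\times_{B_i}D_i}.
\]
The first arrow is a pushout of $v$, so it is invertible. The second is induced by pullbacks of the $e_i$, which lie in $\E$ by stability. It is thus $\M$-cartesian by (1).

Finally, a pushout of a coproduct of arrows $h_e$ is the filtered colimit, over the finite subfamilies, of finite composites of pushouts of single arrows $h_e$. This completes (3).

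(4) For $e\colon A\to B$ in $\E$, the cokernel pair of $h_e$ is $h_A\rightrightarrows h_{A\times_BA}$. Its equaliser is $h_e$ by Fact~\ref{fact:HN}(3). Cokernel pairs and equalisers both commute with filtered colimits, so (2) gives the general case.
\end{proof}

\subsection{Simplicial models}
A left exact functor $H\colon\bC\to\bS$ is the same as a diagram $\bR^\op\to\bL$, with components $H_r=H(-)_r$. Colimits of such functors are always taken in $[\bR^\op,\bL]$, that is, componentwise in $\bL$. We call $H$ \emph{$\kappa$-bounded} if every set $H(A)_r$ has at most $\kappa$ elements.

\begin{definition}
A \emph{premodel} is a left exact functor $\bC\to\bS$ sending $\M$ to light arrows. A \emph{model} is a premodel sending $\E$ to trivial fibrations.
\end{definition}

Models are admissible by Proposition~\ref{prop:standard}(3). By Lemma~\ref{lem:light}, a left exact functor $H$ is a premodel if and only if
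\begin{equation}\label{eq:premodel}
H_{r'}\to H_r\ \text{ is $\M$-cartesian for every degeneracy } r\to r'.
\end{equation}
In particular, the constant diagram at $h_A$ is a $\kappa$-bounded premodel, which we also denote by $h_A$. Arrows $h_A\to H$ correspond to elements of $H(A)_t$.

\begin{proposition}\label{prop:resolution}
For every premodel $H$ there are a model $F$ and an arrow $\eta\colon H\to F$ with the following properties.
\begin{enumerate}
\item Every arrow from $H$ to a model extends along $\eta$.
\item The pushout $F\sqcup_HF$ is a premodel.
\item Each $\eta_r$ is $\M$-cartesian. If $\bS=\lSet$, then $\eta_\top$ is invertible.
\item If $H$ is $\kappa$-bounded, so are $F$ and $F\sqcup_HF$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $K\in\bS$ and $G\in\bL$, let $K\cdot G$ be the diagram whose component at $r$ is the copower $K_r\cdot G$. Arrows $K\cdot h_A\to H$ correspond to arrows $K\to H(A)$ in $\bS$. For $n\ge0$ and $e\colon A\to B$ in $\E$, consider the \emph{cell}
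\[
j_{n,e}\colon\ (\partial\Delta^n\cdot h_A)\sqcup_{\partial\Delta^n\cdot h_B}(\Delta^n\cdot h_B)\longrightarrow\Delta^n\cdot h_A .
\]
Its domain is finitely presentable. A left exact functor sends $\E$ to trivial fibrations exactly when it is injective with respect to all cells.

Call an arrow $H\to H'$ a \emph{step} if it is a pushout of a coproduct of cells $j_{n_i,e_i}$. We make three claims about a step:
\begin{itemize}
\item each $H_r\to H'_r$ is $\M$-cartesian;
\item this arrow is invertible for $r=\top$;
\item $H'$ is a premodel whenever $H$ is.
\end{itemize}

Write $\Delta^n_r=\partial\Delta^n_r\sqcup S^n_r$. Here $S^n_r$ is the set of surjections $r\to[n]$ if $r\in\Delta$, and is empty if $r=\top$. The component of $j_{n,e}$ at $r$ is the coproduct of the identity on $\partial\Delta^n_r\cdot h_A$ with the copower $S^n_r\cdot h_e$. So $H'_r$ is obtained from $H_r$ by attaching one copy of $h_{e_i}$ for each $i$ and each element of $S^{n_i}_r$. With Lemma~\ref{lem:cartesian}(3), this gives the first two claims.

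Now let $\sigma\colon r\to r'$ be a degeneracy. It maps $\partial\Delta^n_{r'}$ into $\partial\Delta^n_r$, and it maps $S^n_{r'}$ \emph{injectively} into $S^n_r$. Factor the structure map of $H'$ as
\[
H'_{r'}\longrightarrow H_r\sqcup_{H_{r'}}H'_{r'}\longrightarrow H'_r .
\]
The first arrow is a pushout of $H_{r'}\to H_r$. By the injectivity just noted, the middle object is $H_r$ with those copies of $h_{e_i}$ attached that are indexed by the subsets $\sigma^*S^{n_i}_{r'}\subseteq S^{n_i}_r$. The second arrow attaches the remaining copies. If $H$ satisfies \eqref{eq:premodel}, both arrows are $\M$-cartesian by Lemma~\ref{lem:cartesian}(3). Hence $H'$ satisfies \eqref{eq:premodel}, which is the third claim.

Apply the small object argument. Form steps $H=H^0\to H^1\to\cdots$, at each stage attaching one cell for every arrow from the domain of a cell. Let $\eta\colon H\to F$ be their composite. Then $F$ is injective with respect to all cells. By the claims and Lemma~\ref{lem:cartesian}(1), $F$ is a premodel, hence a model, and (3) holds.

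Models are injective with respect to steps, which gives (1). The coprojection $F\to F\sqcup_HF$ is a pushout of $\eta$, so it is again a countable composite of steps. Since $F$ is a premodel, this gives (2). If $H$ is $\kappa$-bounded, at most $\kappa$ cells are attached at each stage, and (4) follows from (L3).
\end{proof}

\subsection{The embedding theorem for double categories of relations}

\begin{theorem}\label{thm:embedding}
Let $(\bC,\E,\M)$ be a small system. Suppose that $\bS=\lSet$, or that $\bS=\sSet$ and the system is anti-right-proper. Then there are a small $\bS$-category $\bK$ and a fully faithful admissible functor
\[
\Phi\colon\bC\longrightarrow[\bK,\bS]
\]
whose components $\bC\to\bS$ are models. In particular, the models are jointly conservative.
\end{theorem}
\begin{proof}
Choose one $\kappa$-bounded model from each isomorphism class. These form a small $\bS$-category $\bK$ with
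\[
\bK(F,F')=\int_{A\in\bC}F'(A)^{F(A)}.
\]
Writing $yr$ for the presheaf represented by $r$, an element of $\bK(F,F')_r$ is a natural transformation $yr\times F\to F'$. Put $\Phi(A)(F)=F(A)$. The functor $\Phi$ is admissible because each model is.

Let $\alpha\colon\Phi A\to\Phi B$ be an enriched natural transformation. We show that $\alpha=\Phi f$ for exactly one $f\colon A\to B$.

\emph{Construction of $f$.} Apply Proposition~\ref{prop:resolution} twice to obtain
\[
\eta\colon h_A\to F,\qquad \eta'\colon F\sqcup_{h_A}F\to F',\qquad F,F'\in\bK.
\]
Each of $\eta_t$ and $\eta'_t$ is the equaliser of its cokernel pair. For $\lSet$ this is because they are invertible. For $\sSet$ it is Lemma~\ref{lem:cartesian}(4).

Let $a=\eta(\mathrm{id}_A)\in F(A)_t$. The two composites $F\rightrightarrows F\sqcup_{h_A}F\to F'$ agree on $a$. By naturality of $\alpha$, they agree on $\alpha_F(a)\in F(B)_t$. Since $\eta'_t$ is monic, the two coprojections already agree on $\alpha_F(a)$. Hence there is a unique $f\in h_A(B)$ with
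\[
\alpha_F(a)=\eta(f)=F(f)(a).
\]
In particular, at most one arrow of $\bC$ is sent to $\alpha$.

\emph{Global elements.} Let $G\in\bK$ and $x\in G(A)_t$. The arrow $h_A\to G$ corresponding to $x$ extends to some $\varphi\colon F\to G$ with $\varphi(a)=x$. Therefore
\[
\alpha_G(x)=\varphi(\alpha_F(a))=\varphi(F(f)(a))=G(f)(x).
\]

\emph{Arbitrary elements.} Let $G\in\bK$ and $x\in G(A)_r$. The functor $G'=G(-)^{yr}$ is a model by Proposition~\ref{prop:standard}(4). It is $\kappa$-bounded because a product of two representables in $\bS$ is finitely generated. So we may regard it as an object of $\bK$.

Evaluation is an element $\varepsilon\in\bK(G',G)_r$. The element $x$ is a global element of $G'(A)$; let $\xi\in G'(A)_r$ be its restriction along $r\to t$. Then $\varepsilon\cdot\xi=x$, and the previous paragraph gives $\alpha_{G'}(\xi)=G'(f)(\xi)$. By enriched naturality,
\[
\alpha_G(x)=\varepsilon\cdot\alpha_{G'}(\xi)=\varepsilon\cdot G'(f)(\xi)=G(f)(x).
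\]
Thus $\alpha=\Phi f$, and $\Phi$ is fully faithful. The last assertion follows because invertibility in $[\bK,\bS]$ is pointwise.
\end{proof}

\begin{theorem}\label{thm:main}
For a small double category $\mathbb{D}$, the following conditions are equivalent.
\begin{enumerate}
\item $\mathbb{D}$ is a double category of relations.
\item There are a small $\lSet$-enriched category $\bK$ and a full subcategory $\bC'$ of $[\bK,\lSet]$, closed under finite limits and pointwise monotone--light factorisations, such that $\mathbb{D}\simeq\Rel(\bC')$.
\end{enumerate}
Moreover, $\mathbb{D}$ is a unit-pure Cauchy double category of relations if and only if the second condition holds with $\sSet$ in place of $\lSet$.
\end{theorem}
\begin{proof}
Suppose $\mathbb{D}\simeq\Rel(\bC)$, where we may take $\bC$ small. Let $\bC'$ be the essential image of the functor in Theorem~\ref{thm:embedding}. It has the required closure properties, and the equivalence $\bC\simeq\bC'$ identifies the two factorisation systems. If $\mathbb{D}$ is unit-pure and Cauchy, the system is anti-right-proper by Fact~\ref{fact:HN}(1), so we may use $\sSet$.

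Conversely, a subcategory $\bC'$ as in (2) is a system by Lemma~\ref{lem:pointwise}. In the case of $\sSet$, its monomorphisms are pointwise monic, hence pointwise light. So it is anti-right-proper, and Fact~\ref{fact:HN}(1) applies again.
\end{proof}

\section{Standard models and their uses}\label{sec:standard}

\subsection{Completeness --- one model for each class}
We first complete the description of Table~\ref{tab:models}. The labelled simplicial sets with injective labelling are closed in $\lSet$ under finite limits and factorisations, so they form a system. A \emph{labelled set} is a function $X_\top\to X_0$. A map of labelled sets is in the left class if it is surjective on $X_0$. It is in the right class if it is injective on $X_0$ and its square is a pullback. This is a system, and so is its restriction to injective labellings, that is, to sets with a subset. The last two rows refer to $\Set$ with the systems $(\mathrm{Epi},\mathrm{Mono})$ and $(\mathrm{Iso},\mathrm{Mor})$.

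A \emph{basic condition} on a finite diagram says that two paths commute, that a finite cone is a limit, that an arrow lies in $\E$, or that an arrow lies in $\M$. A \emph{Horn law} says that every diagram of a given finite shape satisfying certain basic conditions satisfies a further one. Horizontal composites, products, restrictions and tabulators in $\Rel(\bC)$ are all specified by basic conditions. So Horn laws include implications between equations and invertibility statements about cells built from these operations.

\begin{theorem}\label{thm:horn}
In each row of Table~\ref{tab:models}, the standard model belongs to the class, and every small system in the class has a jointly conservative family of admissible functors to the standard model. Consequently, a Horn law holds in every system of the class if and only if it holds in the standard model.
\end{theorem}
\begin{proof}
The rows for all systems and for anti-right-proper systems follow from Proposition~\ref{prop:standard} and Theorem~\ref{thm:embedding}.

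By Lemma~\ref{lem:light}, the diagonal of $X\in\lSet$ is light exactly when $X_\top\to X_0$ is injective. By Fact~\ref{fact:HN}(2), the objects with injective labelling therefore form a left-proper system, and every model of a left-proper system takes values in it.

Labelled sets form a right-proper system, and sets with a subset form a proper one. Let $\bC$ be right-proper and let $F\colon\bC\to\lSet$ be a model. The functor
\[
A\longmapsto\bigl(F(A)_\top\to F(A)_0\bigr)
\]
is admissible, because trivial fibrations are surjective on vertices and $F$ preserves monomorphisms. If $\bC$ is proper, its values have injective labelling. By Proposition~\ref{prop:resolution}(3), each $h_A$ occurs as $F_\top$ for some model $F$. These functors are thus jointly conservative by the Yoneda lemma.

For a regular system, use the vertices of the models in $\sSet$. They are jointly conservative because $F(A)_n$ is the set of vertices of the model $F(-)^{\Delta^n}$ at $A$. For $(\mathrm{Iso},\mathrm{Mor})$, use the functors $h_A$.

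Finally, a counterexample to a Horn law lies in a small full subcategory closed under finite limits and factorisations. This subcategory belongs to the same class. Admissible functors preserve the hypotheses of the law, and by Lemma~\ref{lem:reflect} one member of the family preserves the failure of its conclusion.
\end{proof}

The comparison with topology can be made literal.

\begin{corollary}
Every small anti-right-proper system has a jointly conservative family of left exact functors to compactly generated Hausdorff spaces that send $\E$ to maps with contractible fibres and $\M$ to maps with discrete fibres.
\end{corollary}
\begin{proof}
Compose the models in $\sSet$ with geometric realisation, which is left exact and conservative \cite[Chapter~III]{GZ67}. A trivial fibration deforms fibrewise onto a section, so its realisation has contractible fibres. The realisation of a light map sends each open cell homeomorphically onto an open cell. Each fibre therefore meets each open cell at most once, and is discrete.
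\end{proof}

\subsection{Cauchisation --- forgetting the labels}
Let $(\bC,\E,\M)$ be any small system, and let $\mathcal{U}$ be the family of functors $F\then U\colon\bC\to\sSet$, where $F$ ranges over the models in $\lSet$. These functors are admissible, but need not be jointly conservative. We show that passing to them is precisely Cauchisation. Let $\W$ be the class of arrows $f\colon A\to B$ such that both $f$ and its diagonal $A\to A\times_BA$ lie in $\E$.

\begin{lemma}\label{lem:forget}
The family $\mathcal{U}$ jointly reflects membership in $\E$. The arrows inverted by every member of $\mathcal{U}$ are exactly those of $\W$.
\end{lemma}
\begin{proof}
Suppose that every member of $\mathcal{U}$ sends $f$ to a monotone map, and let $m$ be the $\M$-part of $f$. Then $U(Fm)$ is invertible for every model $F$. Since $Fm$ is light, $F(m)_\top$ is a pullback of $F(m)_0$ and is invertible too. Every $h_A$ occurs as some $F_\top$, so $m$ is invertible and $f\in\E$.

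If $f$ is inverted by all of $\mathcal{U}$, so is its diagonal, and hence both lie in $\E$. Conversely, let $g$ be a monotone map of simplicial sets with monotone diagonal. The diagonal is monic, hence light, hence invertible. So $g$ is monic, and the same reasoning shows that $g$ is invertible.
\end{proof}

\begin{theorem}\label{thm:cauchy}
The category $\bC'=\bC[\W^{-1}]$ carries an anti-right-proper system for which the localisation $L\colon\bC\to\bC'$ is admissible. The induced double functor from $\Rel(\bC)$ to the unit-pure Cauchy double category $\Rel(\bC')$ is a biequivalence on horizontal bicategories. A horizontal arrow $P\to A\times B$ of $\Rel(\bC)$ is a left adjoint if and only if its leg $P\to A$ lies in $\W$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:forget}, $\W$ is the class inverted by a family of left exact functors. It is therefore closed under composition and pullback. If $f\then w=g\then w$ with $w\in\W$, the equaliser of $f$ and $g$ lies in $\W$. So $\W$ admits a calculus of right fractions. By \cite[I.2--3]{GZ67}:
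\begin{itemize}
\item $\bC'$ has finite limits and $L$ preserves them;
\item every arrow of $\bC'$ has the form $(Lw)^{-1}\then Lf$ with $w\in\W$;
\item $Lf=Lg$ exactly when $w\then f=w\then g$ for some $w\in\W$.
\end{itemize}
Every cospan in $\bC'$ is thus isomorphic to the image of one in $\bC$. Hence $\mathcal{U}$ induces a family $\mathcal{U}'$ of left exact functors on $\bC'$. It is jointly conservative by Lemma~\ref{lem:forget}.

Let $\E'$ and $\M'$ consist of the arrows sent by every member of $\mathcal{U}'$ to monotone and to light maps, respectively. Both classes contain the isomorphisms and are closed under composition and pullback, and $\M'$ contains the monomorphisms. The functor $L$ sends $\E$ into $\E'$ and $\M$ into $\M'$, so every arrow of $\bC'$ factors as required.

Up to an isomorphism of its domain, an arrow of $\E'$ is $Le$ with $e\in\E$, by Lemma~\ref{lem:forget}. Likewise an arrow of $\M'$ is $Lm$ with $m\in\M$: if $Lf\in\M'$, the $\E$-part of $f$ is inverted by all of $\mathcal{U}$.

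To check orthogonality, consider a square in $\bC'$ from $Le$ to $Lm$. Pull $e$ back along a denominator of the lower side. Then precompose with an arrow of $\W$ so that the upper side is also represented in $\bC$ and the square commutes there. Since $\W\subseteq\E$, the new left side still lies in $\E$, so a filler exists. It is unique because $\mathcal{U}'$ is jointly faithful and fillers are unique in $\sSet$. Thus $(\E',\M')$ is an anti-right-proper system.

Next fix an object $B$. We show that $L$ is an equivalence from the $\M$-arrows into $B$ to the $\M'$-arrows into $LB$, regarded as full subcategories of the slices. Essential surjectivity was shown above. An arrow $LX\to LY$ over $LB$ is represented by a span $X\leftarrow X'\to Y$ over $B$ whose left leg is in $\W$. Orthogonality of that leg to $Y\to B$ gives an arrow $X\to Y$ representing it, which proves fullness. Uniqueness of such fillers proves faithfulness.

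Since $L$ is the identity on objects and preserves products, it induces a biequivalence of horizontal bicategories. The last assertion now follows from Fact~\ref{fact:HN}(4) for $\bC'$, because $L$ inverts exactly the arrows of $\W$.
\end{proof}

For a left-proper system the diagonal of any arrow lies in $\M$, so $\W$ consists of the monomorphisms in $\E$. We then recover the constructions of \cite{Kel91} and \cite[\S4.2]{HN25}. The description of left adjoints should also be compared with Pavlovi\'c's analysis in terms of total and single-valued relations \cite{Pav95}.

\subsection{Sharpness --- dimension and regular epimorphisms}
Connected components depend only on vertices and edges, so one might expect reflexive graphs to suffice as a standard model. In fact no finite dimension does. For $n\geq1$, let $\sSet_{\le n}$ be the category of presheaves on $[0],\dots,[n]$. Define its light and monotone arrows by orthogonality to the projections $K\times\Delta^1\to K$, as before. The proof of Proposition~\ref{prop:standard}(1) makes it an anti-right-proper system, since representable $K$ suffice. The finite simplicial sets form an essentially small anti-right-proper subsystem of $\sSet$.

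\begin{proposition}\label{prop:dimension}
Every admissible functor $\Psi$ from finite simplicial sets to $\sSet_{\le n}$ identifies the two vertices $\Delta^0\rightrightarrows\Delta^1$. Hence no family of such functors is jointly conservative.
\end{proposition}
\begin{proof}
A light arrow $N\to Y$ of $\sSet_{\le n}$ has two properties.
\begin{enumerate}
\item[(a)] A simplex lying over $s_0y$ has the form $s_0x$.
\item[(b)] Two $n$-simplices $u,u'$ with the same faces and the same image are equal.
\end{enumerate}
Property (a) follows from the retraction in Lemma~\ref{lem:light}. For (b), define $\Delta^n\times\Delta^1\to N$ by sending the $n$-simplex $(\mathrm{id},1)$ to $u'$ and every other simplex $(\theta,\epsilon)$ to $\theta^*u$. This is a map of truncated simplicial sets. Indeed, $(\mathrm{id},1)$ is not a restriction of any other simplex, and a non-identity operator $[k]\to[n]$ with $k\le n$ factors through a face. The map lies over the projection to $\Delta^n$, so it factors through that projection. Hence $u=u'$.

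For a subobject $A\subseteq B$ in $\sSet$, the fold map $B\sqcup_AB\to B$ is light. Its two sections $\iota_0,\iota_1$ have equaliser $A$.

Put $X=\Delta^1$, and write $z_0,\dots,z_{k+1}$ for the coordinates of $X^{k+2}$. For $0\le i\le k$, let
\[
A_{k,i}=\{z_i=z_{i+1}\}\subseteq X^{k+2},\qquad A_k=\bigcup_iA_{k,i}.
\]
Fix an edge $x$ of $\Psi X$. For $k\le n$, let $w_k\in\Psi(X^{k+2})_k$ have $i$th coordinate $\pi_i^*x$, where $\pi_i\colon[k]\to[1]$ takes the value $1$ exactly on $\{j\ge i\}$. The operators $\pi_i$ and $\pi_{i+1}$ differ only at $i$, so $d_iw_k\in\Psi A_{k,i}$. We prove that $w_k\in\Psi A_k$ by descending induction on $k$.

For $k=n$, all faces of $w_n$ lie in $\Psi A_n$. Applying (b) to the image under $\Psi$ of the fold map for $A_n$ gives $\iota_0w_n=\iota_1w_n$. Thus $w_n\in\Psi A_n$.

Suppose $w_k\in\Psi A_k$ with $k\geq1$. Let $q\colon X^{k+2}\to X^{k+1}$ omit $z_1$, so that $qw_k=s_0w_{k-1}$. For $i\ge1$, the map $q$ sends $A_{k,0}\cap A_{k,i}$ into $A_{k-1}$. There is therefore a map
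\[
g\colon A_k\longrightarrow X^{k+1}\sqcup_{A_{k-1}}X^{k+1}
\]
equal to $q\then\iota_0$ on $A_{k,0}$ and to $q\then\iota_1$ on the other $A_{k,i}$. The simplex $\Psi(g)(w_k)$ lies over $s_0w_{k-1}$. By (a), its faces $d_0$ and $d_1$ agree. These faces are $\iota_0w_{k-1}$ and $\iota_1w_{k-1}$, so $w_{k-1}\in\Psi A_{k-1}$.

For $k=0$ we conclude that $x$ is a loop. Since $x$ was arbitrary, $\Psi X$ maps to the constant presheaf on its set of vertices. That presheaf is light over $1$, whereas $\Psi X\to 1$ is monotone. So $\Psi X$ has only one vertex, as claimed. The final assertion follows from Lemma~\ref{lem:reflect}.
\end{proof}

\begin{remark}\label{rem:regular}
Even for a regular category, the functors to $\sSet$ cannot in general preserve all regular epimorphisms. Take compact metrisable spaces with the monotone--light factorisation. An admissible functor sends the Cantor set to a discrete simplicial set, and the interval to a connected one. If it preserved a regular epimorphism from the Cantor set onto the interval, the image of the interval would be both discrete and connected, hence terminal. Such functors cannot be jointly conservative.
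\end{remark}

\subsection{Higher categories --- the shape modality}
The definitions of a system and of an admissible functor make sense for $\infty$-categories, where a stable factorisation system is called a \emph{modality} \cite{ABFJ20}. Write $\mathcal{P}(\bR)$ for the $\infty$-category of presheaves of spaces on $\bR$, and define light and monotone arrows as before. On simplicial spaces this gives the shape modality, which factors $X\to1$ through the geometric realisation of $X$.

\begin{theorem}\label{thm:infty}
Let $\mathcal{C}$ be a small finitely complete $\infty$-category with a modality $(\E,\M)$. The admissible functors $\mathcal{C}\to\mathcal{P}(\Delta^{\triangleright})$ are jointly conservative. An arrow is inverted by every admissible functor $\mathcal{C}\to\mathcal{P}(\Delta)$ if and only if it and all its iterated diagonals lie in $\E$.
\end{theorem}
\begin{proof}
We go through the steps of Section~\ref{sec:embedding}, reading spaces for sets and equivalences for bijections.

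Lemma~\ref{lem:light} uses retracts and the decomposition of the prism. The latter remains a colimit of simplicial spaces, because the gluing maps are injective. The factorisation system exists by \cite[5.5.5.7]{Lur09}. The proofs of stability and of Proposition~\ref{prop:standard}(2) use only adjunctions and cancellation, and are unchanged.

One step needs a new argument: trivial fibrations are monotone. Here a trivial fibration is a map for which every lifting problem against $\partial\Delta^k\to\Delta^k$ has a solution. We may discard labels. Since colimits are universal, we may also assume that the codomain is some $\Delta^n$. Present the map by a Reedy fibration $X\to\Delta^n$ of bisimplicial sets, with $\Delta^n$ discrete in the space direction. Its relative matching maps are Kan fibrations that are surjective on components, so they are surjective in every degree $l$ of the space direction. Each row $X_{\bullet,l}\to\Delta^n$ is therefore a trivial Kan fibration of simplicial sets. The section and homotopy in Proposition~\ref{prop:standard}(3), applied to mapping spaces, show that each row is monotone in $\mathcal{P}(\Delta)$. The given map is the colimit of its rows over $l\in\Delta^\op$, so it is monotone.

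Now replace $\bL$ by the $\infty$-category $\mathrm{Ind}(\mathcal{C}^\op)$ of left exact functors to spaces. Property (L2) is \cite[5.3.5.15]{Lur09}, and factorisations are functorial by \cite[5.2.8.17]{Lur09}. With these references, the proof of Lemma~\ref{lem:cartesian}(1)--(3) applies as written. In Proposition~\ref{prop:resolution}, the cells have compact domains, and their components are still copowers by the same sets. So its construction also applies. For each object $A$ it yields an admissible functor $F\colon\mathcal{C}\to\mathcal{P}(\Delta^{\triangleright})$ with $F_\top\simeq h_A$. The Yoneda lemma gives the first assertion.

As in Lemma~\ref{lem:forget}, the simplicial parts of these functors jointly reflect membership in $\E$. An arrow inverted by all of them therefore lies in $\E$, together with all its iterated diagonals. Conversely, monomorphisms of simplicial spaces are light, so monotone maps are levelwise surjective on components. A map of spaces that is surjective on components, together with all its iterated diagonals, is an equivalence.
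\end{proof}

\section{Future Work}\label{sec:future}

\subsection*{Regular and coherent structure}
By Remark~\ref{rem:regular}, simplicial sets satisfy laws about regular epimorphisms that fail for compact spaces. It remains to decide whether there is an equally concrete standard model for regular categories, or for pretoposes, equipped with a second stable factorisation system.

\subsection*{Duality and exact completion}
Makkai \cite{Mak90} recovers a small exact category from its set-valued models. An intrinsic description of the image of $\Phi$ would extend this duality to double categories of relations. It may also lead to the double-categorical exact completion envisaged in \cite{HN25,Nas25}.

\subsection*{Full embeddings of higher categories}
Theorem~\ref{thm:infty} gives a conservative family, and we have not proved a full embedding in that setting. The proof of Theorem~\ref{thm:embedding} uses only that extensions along $\eta$ exist. A higher version would need control of the spaces of such extensions.

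\end{document}
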